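\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A sharp bi-parameter local $Tb$ theorem]{A sharp local $Tb$ theorem for bi-parameter square functions}
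\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a local $Tb$ theorem for bi-parameter square functions, and determine exactly which distributions of test functions it admits. The one-parameter accretivity condition is insufficient and has to be replaced by a logarithmic one. For test functions with mean one and mean square at most $A$, the theorem holds if and only if $A<2$. The counterexamples come from realizing critical percolation by dyadic rectangles.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we find the accretivity condition under which the local $Tb$ theorem holds for the bi-parameter square functions of Martikainen \cite{Ma}. The operators in question are
\begin{displaymath}
\theta_t f(x) = \int_{\R^{n+m}} s_t(x,y)f(y)\,dy, \qquad t=(t_1,t_2),\ x=(x_1,x_2)\in\R^{n+m},
\end{displaymath}
and one wants to know whether
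\begin{equation}\label{eq:SFE}
\iint_{\R^{m+1}_+} \iint_{\R^{n+1}_+} |\theta_t f(x)|^2 \frac{dx_1dt_1}{t_1}\frac{dx_2dt_2}{t_2} \lesssim \|f\|_{L^2(\R^{n+m})}^2.
\end{equation}

In one parameter it is enough to have, for every cube $Q$, a function $b_Q$ with mean one and bounded $L^p$ average whose square function is under control in the Carleson box over $Q$. In two parameters Carleson's counterexample \cite{Ca} forces one to test on unions of rectangles $\Omega$, even when the test functions are indicators. We show that the resulting statement is still false, and we identify the correct one. For real test functions, write $b_*$ for the increasing rearrangement of $b_\Omega$ on $(0,1)$. Then the classical condition $\int_0^1 b_*(\tau)\,d\tau \gtrsim 1$ must be replaced by
\begin{displaymath}
\int_0^1 b_*(\tau)\log\frac1\tau\,d\tau \gtrsim 1.
\end{displaymath}
Under this condition the local $Tb$ theorem holds, with $L^p$ test functions for any $p>1$. Conversely, for every distribution which fails the condition (up to sign), there is an unbounded square function having good test functions of exactly this distribution on all sets $\Omega$. Thus the size of the constants, which plays no role in one parameter, decides the matter in two. We also show that the classical condition is enough if one tests over the whole space instead of the region above $\Omega$.

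Local $Tb$ theorems originate with Christ \cite{Ch}. The version for square functions underlies the solution of the Kato problem \cite{AHLMT}. It was extended to $L^p$ test functions by Hofmann \cite{Ho}, see also \cite{GH}, and to general measures by Martikainen--Mourgoglou \cite{MM} and Lacey--Martikainen \cite{LM}. These proofs use the disjointness of maximal dyadic cubes, which has no counterpart for rectangles. In the product setting there is the $T1$ theorem of \cite{Ma}, and there are the global $Tb$ theorems of Ou \cite{Ou}, Han--Lee--Lin \cite{HLL} and Cao--Xue \cite{CX}, in which $b$ is a tensor product. We know of no earlier local $Tb$ theorem on product spaces. Our test functions have no tensor structure.

Several classical ideas enter the proofs. The positive result combines the ordering of rectangles due to C\'ordoba--Fefferman \cite{CF} with Garsia's argument for increasing processes \cite{Ga}. The counterexample refines the recursive construction of Carleson, as presented by Tao \cite{Ta}. The new requirement is that \emph{every} subfamily of the rectangles must behave like critical percolation on a tree. The exponential law then appears as it does in Yaglom's theorem \cite{Ya}. The number $2$ is the same as the one in the comparison of hitting probabilities and capacities by Lyons \cite{Ly} and Benjamini--Pemantle--Peres \cite{BPP}.

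\section{The main theorems}
\subsection{Bi-parameter square functions}
Fix $0<\alpha<1$. For $u\in\R^d$, $d\in\{n,m\}$, and $r>0$ let $\rho_r(u)=r^\alpha(r+|u|)^{-d-\alpha}$. We abbreviate $s=s_t(x,y)$. For $0<|y_i-z_i|<t_i/2$ we define the difference quotients
\begin{displaymath}
D_i s=\Big(\frac{t_i}{|y_i-z_i|}\Big)^\alpha\big(s-s|_{y_i=z_i}\big),\qquad i=1,2.
\end{displaymath}

\begin{ass}[Size and H\"older estimates]\label{ass:1}
There holds that
\begin{displaymath}
|s|+|D_1s|+|D_2s|+|D_1D_2s|\lesssim\rho_{t_1}(x_1-y_1)\rho_{t_2}(x_2-y_2).
\end{displaymath}
\end{ass}

\begin{ass}[Partial Carleson estimates]\label{ass:2}
For every cube $I\subset\R^n$, with Carleson box $\widehat I=I\times(0,\ell(I))$, and for both $k=s$ and $k=D_2s$, we have
\begin{displaymath}
\Big(\iint_{\widehat I}\Big|\int_I k\,dy_1\Big|^2\frac{dx_1dt_1}{t_1}\Big)^{1/2}\lesssim|I|^{1/2}\rho_{t_2}(x_2-y_2).
\end{displaymath}
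The same holds with the roles of the two variables interchanged.
\end{ass}

We call $\theta$ \emph{standard} if it satisfies these two assumptions. They are the hypotheses of \cite{Ma} other than the bi-parameter Carleson condition. Using one small exponent $\alpha$ in both variables only weakens them.

Fix dyadic grids $\calD_n$ and $\calD_m$, and let $\calD$ consist of the rectangles $R=I\times J$ with $I\in\calD_n$, $J\in\calD_m$. A set $\Omega$ is \emph{admissible} if it is a nonempty finite union of such rectangles. Let $W_I=I\times(\ell(I)/2,\ell(I))$ and $W_R=W_I\times W_J$. We set
\begin{displaymath}
\|F\|_R=\Big(\int_{W_R}|F(x,t)|^2\frac{dx\,dt}{t_1t_2}\Big)^{1/2},\qquad
S_\Omega f=\Big(\sum_{R\in\calD,\,R\subset\Omega}\|\theta f\|_R^2\frac{1_R}{|R|}\Big)^{1/2},
\end{displaymath}
and $S=S_{\R^{n+m}}$. Thus \eqref{eq:SFE} says that $\|Sf\|_2\lesssim\|f\|_2$, while $\|S_\Omega f\|_2^2$ is the integral in \eqref{eq:SFE} restricted to the dyadic tent $\bigcup_{R\subset\Omega}W_R$.

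\subsection{Test functions}
Distributions of functions on $\Omega$ are taken with respect to the normalized Lebesgue measure of $\Omega$. If $u$ is real, $u_*$ denotes the nondecreasing function on $(0,1)$ with the same distribution. For a complex function $b\in L^p(\Omega)$, $p>1$, we define its \emph{logarithmic accretivity}
\begin{displaymath}
\acc(b)=\max_{\omega\in\C,\,|\omega|=1}\int_0^1(\Re\omega b)_*(\tau)\log\frac1\tau\,d\tau.
\end{displaymath}
This depends only on the distribution $\nu$ of $b$, and we also write $\acc(\nu)$.

\begin{thm}\label{thm:main}
Let $\theta$ be standard, $1<p\le2$ and $q,A,\kappa>0$. Suppose that for every admissible $\Omega$ there is a function $b_\Omega$, supported on $\Omega$, such that
\begin{enumerate}
\item $\|b_\Omega\|_p\le A|\Omega|^{1/p}$;
\item $\acc(b_\Omega)\ge\kappa$;
\item $|\{S_\Omega b_\Omega>\lambda\}|\le A\lambda^{-q}|\Omega|$ for all $\lambda>0$.
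\end{enumerate}
Then \eqref{eq:SFE} holds, with a constant depending only on $n,m,p,q,A,\kappa$ and the constants in Assumptions \ref{ass:1} and \ref{ass:2}.
\end{thm}

The hypotheses are necessary, since one may take $b_\Omega=1_\Omega$. The next theorem shows that (2) cannot be relaxed for any distribution.

\begin{thm}\label{thm:sharp}
Let $1<p\le2$, and let $\nu$ be a probability measure on $\C$ with a finite $p$th moment and $\acc(\nu)\le0$. There is a standard $\theta$, with a nonnegative kernel, for which \eqref{eq:SFE} fails although the following holds. Every measurable set $\Omega$ with $0<|\Omega|<\infty$ supports a function $b_\Omega$ with distribution $\nu$ such that
\begin{displaymath}
\|S_\Omega b_\Omega\|_p\lesssim|\Omega|^{1/p}.
\end{displaymath}
\end{thm}

\begin{rem}\label{rem:coupling}
Call a random variable exponential if it has density $e^{-z}$ on $(0,\infty)$. Then $\acc(\nu)\le0$ if and only if there are random variables $B$ and $Z$ such that $B$ has law $\nu$, $Z$ is exponential and $\E[BZ]=0$.

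Indeed, the joint laws with these marginals form a convex and weakly compact set. By uniform integrability the numbers $\E[BZ]$ form a compact convex set $K\subset\C$. The rearrangement inequality shows that $\min_{\xi\in K}\Re\omega\xi$ is the integral in the definition of $\acc$. Hence $\acc(\nu)>0$ exactly when a line separates $K$ from the origin.
\end{rem}

With the customary normalization of the test functions we get sharp thresholds. For $1<r\le\infty$ let
\begin{displaymath}
A_r=\Big(\min_{c\in\R}\big\|1-c\log(1/\tau)\big\|_{L^{r'}(0,1)}\Big)^{-1}.
\end{displaymath}
In particular, $A_2=\sqrt2$.

\begin{cor}
Let $1<r\le\infty$, $p=\min(r,2)$ and $A\ge1$. Consider systems of functions $b_\Omega$, supported on the admissible sets $\Omega$, with
\begin{displaymath}
\int b_\Omega=|\Omega|,\qquad\|b_\Omega\|_r\le A|\Omega|^{1/r},\qquad\|S_\Omega b_\Omega\|_p\lesssim|\Omega|^{1/p}.
\end{displaymath}
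The existence of such a system implies \eqref{eq:SFE} for all standard $\theta$ if and only if $A<A_r$.
\end{cor}
\begin{proof}
Let $Z(\tau)=\log(1/\tau)$, which is exponential on $(0,1)$. The convex function $c\mapsto\int|1-cZ|^{r'}$ has a negative derivative at $0$, so its minimum is attained at some $c>0$. For $u=(\Re b_\Omega)_*$ we have
\begin{displaymath}
c\int_0^1uZ=1-\int_0^1u(1-cZ)\ge1-A/A_r.
\end{displaymath}
Thus Theorem \ref{thm:main} applies if $A<A_r$. For the converse, let
\begin{displaymath}
B=A_r^{r'}|1-cZ|^{r'-1}\operatorname{sgn}(1-cZ).
\end{displaymath}
Minimality of $c$ gives $\int BZ=0$. Hence $\int B=\int B(1-cZ)=1$, and $\|B\|_r=A_r$. By Remark \ref{rem:coupling} we may apply Theorem \ref{thm:sharp} to the law of $B$.
\end{proof}

\begin{rem}
Nonnegative test functions with mean one are allowed whatever the size of $A$. Indeed, (1) then gives $b_\Omega\ge1/2$ on a fixed proportion of $\Omega$, and (2) follows. The threshold also disappears if $S_\Omega$ is replaced by $S$, see Appendix \ref{sec:global}. We do not know the sharp condition in three or more parameters.
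\end{rem}

\subsection{Strategy of the proof}
Let $\langle f\rangle_R$ be the average of $f$ over $R$, and let $C_R=\|\theta1\|_R^2$. As usual in $Tb$ arguments we separate a principal part and an error:
\begin{align*}
\Pi_\Omega f&=\Big(\sum_{R\subset\Omega}C_R|\langle f\rangle_R|^2\frac{1_R}{|R|}\Big)^{1/2},\\
\calE f&=\Big(\sum_{R\in\calD}\big\|\theta f-\langle f\rangle_R\theta1\big\|_R^2\frac{1_R}{|R|}\Big)^{1/2}.
\end{align*}
We write $\Pi=\Pi_{\R^{n+m}}$. By the triangle inequality
\begin{equation}\label{eq:split}
|S_\Omega f-\Pi_\Omega f|\le\calE f.
\end{equation}
In Section \ref{sec:E} we show that $\calE$ is always bounded. Everything then depends on the numbers $C_R$.

For $\calS\subset\calD$ let $\sh\calS=\bigcup_{R\in\calS}R$. The \emph{Carleson constant} of the numbers $C_R$ on a family $\mathcal F\subset\calD$ is the least $\Lambda$ such that
\begin{displaymath}
\sum_{R\in\calS}C_R\le\Lambda|\sh\calS|\qquad\text{for all finite }\calS\subset\mathcal F.
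\end{displaymath}
To bound it one has to show that the rectangles on which $b_\Omega$ has a small average cannot cover almost all of $\Omega$. In one parameter such cubes may be taken disjoint. For rectangles, we show in Section \ref{sec:Pi} that one can choose weights whose overlap is no worse than an exponential variable. This gives Theorem \ref{thm:main}.

In Sections \ref{sec:tree} and \ref{sec:nec} we build rectangles for which the exponential overlap cannot be avoided, not even by passing to a subfamily with a large Carleson constant. This gives Theorem \ref{thm:sharp}.

\section{The term $\calE$}\label{sec:E}
\begin{prop}\label{prop:E}
If $\theta$ is standard and $1<p<\infty$, then $\|\calE f\|_p\lesssim\|f\|_p$.
\end{prop}

For a sequence $u=(u_Q)$, indexed by dyadic cubes or by dyadic rectangles, put
\begin{displaymath}
|u|_p=\Big\|\Big(\sum_Q|u_Q|^2\frac{1_Q}{|Q|}\Big)^{1/2}\Big\|_p.
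\end{displaymath}
By the dyadic Littlewood--Paley inequalities these sequence spaces are complemented subspaces of $L^p$, $1<p<\infty$. They therefore have the usual duality and interpolation properties. We write $h_K$ for the $L^2$ normalized cancellative Haar functions of a cube $K$, and suppress the finite sum over their types. The Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\ell^2)$ by \cite{FS}.

For $I,K\in\calD_n$, with $c_I$ the centre of $I$, define $\phi_{IK}=h_K-\langle h_K\rangle_I$ and
\begin{displaymath}
a_{IK}=\min\Big(1,\frac{\ell(K)}{\ell(I)}\Big)^\alpha\int\rho_{\ell(I)}(y-c_I)|\phi_{IK}(y)|\,dy,\qquad T_{IK}=|I|^{1/2}a_{IK}.
\end{displaymath}
Notice that $\phi_{IK}=h_K$ if $\ell(K)\le\ell(I)$. We use the same notation for $J,L\in\calD_m$.

\begin{lem}\label{lem:T}
For $1<p<\infty$ the matrix $T$ is bounded in the one-parameter norm $|\cdot|_p$. Acting in either index, it is also bounded in the bi-parameter norm $|\cdot|_p$.
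\end{lem}
\begin{proof}
Let $T^k$ be the part of $T$ where $\ell(K)=2^k\ell(I)$. All sums below are restricted to such pairs. For $x\in I$ we have
\begin{equation}\label{eq:dom}
\sum_Ka_{IK}|u_K|\lesssim M\Big(\sum_{\ell(K)=2^k\ell(I)}|u_K|\,|K|^{-1/2}1_K\Big)(x).
\end{equation}
The vector-valued maximal inequality shows that $T^k$ is bounded in all the norms in question, uniformly in $k$. By interpolation it suffices to prove that its $\ell^2$ norm decays geometrically in $|k|$.

Let $w_{IK}=|K|^{1/2}a_{IK}$. By \eqref{eq:dom} there holds that $\sum_Kw_{IK}\lesssim1$. We claim that
\begin{displaymath}
\sum_I|I|w_{IK}\lesssim2^{-\alpha|k|}|K|.
\end{displaymath}
For $k\le0$ this is immediate from the definition. For $k>0$ the function $h_K$ is constant on each $I$. With $r=2^{-k}\ell(K)$, the sum is then dominated by
\begin{displaymath}
|K|^{1/2}\int\rho_r(z)\|h_K(\cdot+z)-h_K\|_1\,dz\lesssim|K|\int\rho_r(z)\min\Big(1,\frac{|z|}{\ell(K)}\Big)dz\lesssim2^{-\alpha k}|K|.
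\end{displaymath}
Now the Cauchy--Schwarz inequality gives
\begin{displaymath}
\sum_I|(T^ku)_I|^2\lesssim\sum_I|I|\sum_Kw_{IK}\frac{|u_K|^2}{|K|}\lesssim2^{-\alpha|k|}\sum_K|u_K|^2.\qedhere
\end{displaymath}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:E}]
By density and Fatou's lemma we may assume that $f=\sum f_{KL}h_K\otimes h_L$ is a finite sum. Let $f_L=\sum_Kf_{KL}h_K$ and $f^K=\sum_Lf_{KL}h_L$. For $R=I\times J$ we have
\begin{equation}\label{eq:three}
f-\langle f\rangle_R=\sum_{K,L}f_{KL}\,\phi_{IK}\otimes\phi_{JL}+\sum_L\langle f_L\rangle_I\,1\otimes\phi_{JL}+\sum_K\langle f^K\rangle_J\,\phi_{IK}\otimes1.
\end{equation}

On $W_R$ there holds that $|\theta(\phi_{IK}\otimes\phi_{JL})|\lesssim a_{IK}a_{JL}$. To see this, use the cancellation of $h_K$ and the difference $D_1$ with $z_1=c_K$ if $\sqrt n\,\ell(K)<\ell(I)/2$, and take absolute values in $y_1$ otherwise. Do the same in the second variable, and apply Assumption \ref{ass:1}. Hence
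\begin{displaymath}
\|\theta(\phi_{IK}\otimes\phi_{JL})\|_R\lesssim T_{IK}T_{JL},
\end{displaymath}
and two applications of Lemma \ref{lem:T} take care of the first sum in \eqref{eq:three}.

For the second sum we need a one-parameter Carleson estimate, which is obtained as in \cite{Ma}. Fix $I_0\in\calD_n$ and $(x_2,t_2)\in W_J$. Treating $y_2$ as above, Minkowski's inequality and Assumption \ref{ass:2} give
\begin{displaymath}
\iint_{\widehat{I_0}}|\theta_t(1_{3I_0}\otimes\phi_{JL})(x)|^2\frac{dx_1dt_1}{t_1}\lesssim a_{JL}^2|I_0|.
\end{displaymath}
On $\widehat{I_0}$, Assumption \ref{ass:1} gives $|\theta_t(1_{(3I_0)^c}\otimes\phi_{JL})(x)|\lesssim(t_1/\ell(I_0))^\alpha a_{JL}$. Adding these contributions and integrating over $W_J$ we get
\begin{displaymath}
\sum_{I\subset I_0}\|\theta(1\otimes\phi_{JL})\|_{I\times J}^2\lesssim T_{JL}^2|I_0|.
\end{displaymath}
Let $v_{IJ}\ge0$ and $V_J=(\sum_Iv_{IJ}^21_I/|I|)^{1/2}$. The one-parameter dyadic $H^1$--BMO duality now yields
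\begin{displaymath}
\sum_I\|\theta(1\otimes\phi_{JL})\|_{I\times J}\,|\langle f_L\rangle_I|\,v_{IJ}\lesssim T_{JL}\int_{\R^n}Mf_L\cdot V_J\,dx_1.
\end{displaymath}
We sum over $J$ and $L$, apply Lemma \ref{lem:T} in $\R^m$ for each fixed $x_1$, and use H\"older's inequality. The result is at most a constant times
\begin{displaymath}
\Big\|\Big(\sum_L(Mf_L)^2\otimes\frac{1_L}{|L|}\Big)^{1/2}\Big\|_p\,|v|_{p'}\lesssim\|f\|_p|v|_{p'}.
\end{displaymath}
By duality this bounds the contribution of the second sum in \eqref{eq:three}. The third sum is symmetric.
\end{proof}

\section{The term $\Pi$}\label{sec:Pi}
We first record standard consequences of the Carleson condition. Suppose the numbers $C_R$ have Carleson constant $\Lambda$ on $\mathcal F$. Integration over level sets gives
\begin{equation}\label{eq:layer}
\sum_{R\in\mathcal F}C_Ru_R\le\Lambda\int\sup_{R\in\mathcal F}u_R1_R,\qquad u_R\ge0.
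\end{equation}
Let $M_\calD$ be the dyadic strong maximal operator. For finite $\calS\subset\mathcal F$ put
\begin{displaymath}
H_\calS=\sum_{R\in\calS}C_R\frac{1_R}{|R|}.
\end{displaymath}
By \eqref{eq:layer} we have $\int H_\calS|f|\le\Lambda\int_{\sh\calS}M_\calD f$, and so
\begin{equation}\label{eq:JN}
\|H_\calS\|_r\lesssim_r\Lambda|\sh\calS|^{1/r},\qquad1\le r<\infty.
\end{equation}
Next, let $\Pi_{\mathcal F}$ be defined like $\Pi$ but with the sum restricted to $\mathcal F$. For $1<p\le2$,
\begin{displaymath}
\int(\Pi_{\mathcal F}f)^2(M_\calD f)^{p-2}\le\sum_{R\in\mathcal F}C_R|\langle f\rangle_R|^p\le\Lambda\int(M_\calD f)^p,
\end{displaymath}
the first integral being over $\{M_\calD f>0\}$. H\"older's inequality then gives
\begin{equation}\label{eq:emb}
\|\Pi_{\mathcal F}f\|_p\lesssim\Lambda^{1/2}\|f\|_p,\qquad1<p\le2.
\end{equation}
Conversely, $\|\Pi1_{\sh\calS}\|_2^2\ge\sum_{R\in\calS}C_R$. Together with \eqref{eq:split} and Proposition \ref{prop:E} this shows that
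\begin{equation}\label{eq:T1}
\text{\eqref{eq:SFE} holds if and only if the Carleson constant on $\calD$ is finite.}
\end{equation}

The following lemma replaces the selection of maximal cubes.

\begin{lem}\label{lem:cover}
Let $\mathcal B\subset\calD$ be finite and $V=\sh\mathcal B$. There are $c_R\ge0$ such that $g=\sum_{R\in\mathcal B}c_R1_R$ satisfies
\begin{displaymath}
\int g=|V|\qquad\text{and}\qquad\int(g-\lambda)_+\le e^{-\lambda}|V|,\quad\lambda\ge0.
\end{displaymath}
\end{lem}
\begin{proof}
List the rectangles $R=I\times J$ so that $\ell(I)$ is nonincreasing. Let $E_R$ be the part of $R$ not covered by the earlier ones, and set $c_R=|E_R|/|R|$. Clearly $\int g=|V|$.

An earlier rectangle $I'\times J'$ which meets $R$ has $I'\supset I$. Hence $E_R=I\times F_R$ for some $F_R\subset J$. Let $\mathcal A_k$ denote averaging in $x_2$ over the dyadic cubes of sidelength $2^{-k}$. It follows that
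\begin{displaymath}
g=\sum_k\mathcal A_k1_{G_k},\qquad G_k=\bigcup_{\ell(J)=2^{-k}}E_{I\times J},
\end{displaymath}
where the sets $G_k$ are disjoint. Let $Y_k$ be the set where the partial sums of this series first exceed $\lambda$ at the index $k$. For $i\ge k$ we have $\mathcal A_i1_{Y_k}=1_{Y_k}$, and therefore
\begin{displaymath}
\int_{Y_k}(g-\lambda)\le\sum_{i\ge k}\int_{Y_k}\mathcal A_i1_{G_i}=\sum_{i\ge k}|Y_k\cap G_i|\le|Y_k|.
\end{displaymath}
Summing over $k$ we see that $\Phi(\lambda)=\int(g-\lambda)_+$ satisfies $\Phi(\lambda)\le|\{g>\lambda\}|=-\Phi'(\lambda)$ almost everywhere. Since $\Phi(0)=|V|$, we are done.
\end{proof}

\begin{lem}\label{lem:stop}
Let $u$ be a real function on $\Omega$ with
\begin{displaymath}
\|u\|_p\le A|\Omega|^{1/p}\qquad\text{and}\qquad\int_0^1u_*(\tau)\log\frac1\tau\,d\tau\ge\kappa>0.
\end{displaymath}
Let $\mathcal B$ be a finite family of dyadic rectangles $R\subset\Omega$ with $\langle u\rangle_R\le\kappa/2$. Then $|\sh\mathcal B|\le(1-\sigma)|\Omega|$, where $\sigma=(\kappa/2A)^{p'}$.
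\end{lem}
\begin{proof}
Let $V$ and $g$ be as in Lemma \ref{lem:cover}, and let $\tilde g=g+1_{\Omega\setminus V}$. Then $\int\tilde g=|\Omega|$. Since $(1-\lambda)_+\le e^{-\lambda}$, we also have $\int(\tilde g-\lambda)_+\le e^{-\lambda}|\Omega|$. If $F\subset\Omega$ and $|F|=a|\Omega|>0$, the choice $\lambda=\log(1/a)$ gives
\begin{displaymath}
\frac1{|\Omega|}\int_F\tilde g\le a\lambda+e^{-\lambda}=\int_0^a\log\frac1\tau\,d\tau.
\end{displaymath}
We apply this to the sets $F=\{u\le\xi\}$ in the formula $\min(u,N)=N-\int_{-\infty}^N1_{\{u\le\xi\}}\,d\xi$. Letting $N\to\infty$ we obtain
\begin{displaymath}
\frac1{|\Omega|}\int u\tilde g\ge\int_0^1u_*(\tau)\log\frac1\tau\,d\tau\ge\kappa.
\end{displaymath}
On the other hand, $\int ug=\sum c_R|R|\langle u\rangle_R\le\kappa|\Omega|/2$. Therefore
\begin{displaymath}
\frac\kappa2|\Omega|\le\int_{\Omega\setminus V}u\le A|\Omega|^{1/p}|\Omega\setminus V|^{1/p'}.\qedhere
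\end{displaymath}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:T1} it suffices to bound the Carleson constant $\Lambda$ on an arbitrary finite family $\mathcal F$. We may assume that $\Lambda>0$. Choose a nonempty $\calS\subset\mathcal F$ for which it is attained, and let $\Omega=\sh\calS$. After multiplying $b=b_\Omega$ by a unimodular constant, Lemma \ref{lem:stop} applies to $u=\Re b$.

Let $\mathcal G$ consist of the $R\in\calS$ with $\langle u\rangle_R>\kappa/2$. The lemma gives
\begin{displaymath}
\int H_{\mathcal G}=\Lambda|\Omega|-\sum_{R\in\calS\setminus\mathcal G}C_R\ge\sigma\Lambda|\Omega|.
\end{displaymath}
At least half of this lower bound comes from the set where $H_{\mathcal G}>\sigma\Lambda/2$. Using \eqref{eq:JN} with $r=2$ and the Cauchy--Schwarz inequality we get
\begin{displaymath}
|\{H_{\mathcal G}>\sigma\Lambda/2\}|\gtrsim\sigma^2|\Omega|.
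\end{displaymath}
But $(\kappa/2)H_{\mathcal G}^{1/2}\le\Pi_\Omega b\le S_\Omega b+\calE b$. Set $\lambda=(\kappa/4)(\sigma\Lambda/2)^{1/2}$. The testing condition and Proposition \ref{prop:E} now imply that
\begin{displaymath}
\sigma^2\lesssim A\lambda^{-q}+A^p\lambda^{-p}.
\end{displaymath}
This bounds $\lambda$, and hence $\Lambda$, independently of $\mathcal F$.
\end{proof}

\section{Critical percolation on a tree}\label{sec:tree}
Consider the full binary tree of depth $d$, with leaves $j=1,\ldots,N$, $N=2^d$, numbered from left to right. Let $0<\eta\le1/2$. Every leaf is declared open with probability $\eta$, and every other vertex with probability $1/2$, all independently. Let $\chi_v$ be the indicator that $v$ is open. Let $O_j$ be the event that the whole path from the leaf $j$ to the root is open, both ends included.

We have $\sum_j\PP(O_j)=\eta$. The probability of $\bigcup_jO_j$ is obtained from $\eta$ by $d$ iterations of the map $P\mapsto P-P^2/2$. Therefore
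\begin{equation}\label{eq:ratio}
\frac{\sum_j\PP(O_j)}{\PP(\bigcup_jO_j)}\to\infty\qquad\text{as }d\to\infty.
\end{equation}
The next lemma is a form of Yaglom's theorem which is uniform over all sets of leaves.

\begin{lem}\label{lem:tree}
Let $\varphi\colon[0,\infty)\to\C$ be continuous, with
\begin{equation}\label{eq:phi}
|\varphi|\le1\qquad\text{and}\qquad\int_0^\infty\varphi(z)ze^{-z}\,dz=0.
\end{equation}
Given $\varepsilon>0$, the following holds for all small enough $\eta$. Let $d$ be arbitrary, let $\Gamma$ be any nonempty set of leaves, and let $O=\bigcup_{j\in\Gamma}O_j$. On an extension of the probability space there is a variable $\zeta$ which is exponential conditionally on $O$ and satisfies
\begin{displaymath}
\sum_{j\in\Gamma}\PP(O_j)\big|\E[\varphi(\zeta)\mid O_j]\big|^2\le\varepsilon^2\sum_{j\in\Gamma}\PP(O_j)+\eta^{-1}\PP(O).
\end{displaymath}
\end{lem}
\begin{proof}
Let $e_j$ be exponential variables, independent of each other and of the percolation. We define variables $Z_v\ge0$ and numbers $P_v=\PP(Z_v>0)$ recursively. For a leaf, $Z_j=\chi_je_j$ if $j\in\Gamma$, and $Z_j=0$ otherwise. If $v$ has the children $v'$ and $v''$, we write $P'=P_{v'}$, $P''=P_{v''}$ and set
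\begin{displaymath}
Z_v=\chi_v(a'Z_{v'}+a''Z_{v''}),\qquad a'=1-P''/2,\quad a''=1-P'/2.
\end{displaymath}
Then
\begin{equation}\label{eq:P}
2P_v=P'+P''-P'P''=a'P'+a''P''.
\end{equation}
By induction $P_v\le\eta$ and $\E Z_v=P_v$. At the root we get a variable $Z=\sum_{j\in\Gamma}p_je_j1_{O_j}$ with deterministic weights $p_j\in(0,1]$. Taking expectations,
\begin{equation}\label{eq:p}
\sum_{j\in\Gamma}p_j\PP(O_j)=\PP(O).
\end{equation}

\emph{The law of $Z$ on $O$.} For $\lambda\ge0$ let $f_v(\lambda)=\E[1-e^{-\lambda Z_v}]$ and $h(\lambda)=\lambda/(1+\lambda)$. We claim that
\begin{equation}\label{eq:Laplace}
|f_v(\lambda)-P_vh(\lambda)|\le3\eta P_v\lambda^2.
\end{equation}
At the leaves the left side vanishes. At other vertices
\begin{displaymath}
2f_v(\lambda)=f_{v'}(a'\lambda)+f_{v''}(a''\lambda)-f_{v'}(a'\lambda)f_{v''}(a''\lambda).
\end{displaymath}
The function $x+y-xy$ is $1$-Lipschitz in each variable on $[0,1]^2$. By induction and \eqref{eq:P}, replacing $f_{v'}$ by $P'h$ and $f_{v''}$ by $P''h$ causes an error of at most
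\begin{displaymath}
3\eta\lambda^2\big(P'(a')^2+P''(a'')^2\big)\le3\eta\lambda^2\big(2P_v-P'P''/2\big).
\end{displaymath}
We have $h(\lambda)\le\lambda$, $|h'|\le1$ and $|h''|\le2$. Hence Taylor's formula gives
\begin{align*}
\big|P'h(a'\lambda)+P''h(a''\lambda)-(P'+P'')h(\lambda)+P'P''\lambda h'(\lambda)\big|&\le\eta P'P''\lambda^2/2,\\
\big|h(a'\lambda)h(a''\lambda)-h(\lambda)^2\big|&\le\eta\lambda^2.
\end{align*}
Since $\lambda h'+h^2=h$, the expression obtained after the replacement is within $\frac32\eta P'P''\lambda^2$ of $2P_vh(\lambda)$. The two errors add up to at most $6\eta P_v\lambda^2$, which proves \eqref{eq:Laplace}. In particular,
\begin{equation}\label{eq:law1}
\E[e^{-\lambda Z}\mid O]=\frac1{1+\lambda}+O_\lambda(\eta).
\end{equation}

\emph{The law of $Z$ on $O_j$.} Let $j\in\Gamma$, and let $j=v_0,v_1,\ldots,v_d$ be its path to the root. Let $w_k$ be the sibling of $v_{k-1}$, and put $\tau_k=\prod_{i>k}(1-P_{w_i}/2)$. Then
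\begin{displaymath}
\tau_0=p_j,\qquad\tau_d=1,\qquad\tau_k-\tau_{k-1}=\tau_kP_{w_k}/2\le\eta.
\end{displaymath}
On $O_j$ there holds that
\begin{displaymath}
Z=p_je_j+\sum_{k=1}^d\tilde\tau_kZ_{w_k},\qquad\tilde\tau_k=\tau_k(1-P_{v_{k-1}}/2),
\end{displaymath}
and the summands are independent of each other and of $O_j$. From \eqref{eq:Laplace} and the bound $f_w(\lambda)\le\min(\eta,P_w\lambda)$ we get
\begin{align*}
-\log\big(1-f_{w_k}(\tilde\tau_k\lambda)\big)&=P_{w_k}h(\tau_k\lambda)+O_\lambda(\eta\tau_kP_{w_k})\\
&=(\tau_k-\tau_{k-1})\Big(\frac{2\lambda}{1+\tau_k\lambda}+O_\lambda(\eta)\Big).
\end{align*}
The sum over $k$ is a Riemann sum of mesh at most $\eta$, and equals $2\log\frac{1+\lambda}{1+p_j\lambda}+O_\lambda(\eta)$. Taking the term $p_je_j$ into account we arrive at
\begin{equation}\label{eq:law2}
\E[e^{-\lambda Z}\mid O_j]=\frac{1+p_j\lambda}{(1+\lambda)^2}+O_\lambda(\eta).
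\end{equation}
The error terms in \eqref{eq:law1} and \eqref{eq:law2} are uniform in $d$, $\Gamma$ and $j$.

\emph{Conclusion.} Let $F$ be the distribution function of $Z$ conditionally on $O$. It is continuous, so $\zeta=-\log(1-F(Z))$ is exactly exponential on $O$. We claim that for small $\eta$
\begin{equation}\label{eq:small}
\big|\E[\varphi(\zeta)\mid O_j]\big|\le\varepsilon\qquad\text{whenever }p_j\le\eta.
\end{equation}
Take any sequence of data $(\eta,d,\Gamma,j)$ with $p_j\le\eta\to0$. By \eqref{eq:law1} and the continuity theorem for Laplace transforms, $F(z)\to1-e^{-z}$. The convergence is uniform, as the limit is continuous. By \eqref{eq:law2} the law of $Z$ on $O_j$ tends to $ze^{-z}\,dz$. Hence so does the law of $\zeta$ on $O_j$, and $\E[\varphi(\zeta)\mid O_j]\to0$ by \eqref{eq:phi}. This proves \eqref{eq:small}.

By \eqref{eq:p}, the leaves with $p_j>\eta$ contribute at most $\eta^{-1}\PP(O)$ to the sum in the lemma.
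\end{proof}

\section{Necessity of the logarithmic accretivity condition}\label{sec:nec}
We now turn the events $O_j$ into unions of dyadic rectangles. A subfamily of these rectangles is more general than a set of leaves, because the choice of a rectangle can depend on its position. We shall arrange that the position carries practically no information about the vertices off the corresponding path.

\subsection{The rectangles}
Fix $R_0=I_0\times J_0\in\calD$, and normalize the measure so that $|R_0|=1$. Let $\eta\le1/2$ be a power of two, fix the depth $d$, and let $\delta>0$.

Let $G=\Z_2^{knm}$ with $k$ large. For each vertex $v$ choose a set $H_v\subset G$, of density $\eta$ if $v$ is a leaf and $1/2$ otherwise, on which every nontrivial character of $G$ has average at most $\delta$ in absolute value. A random set of the given size will do. Indeed, by Hoeffding's inequality for sampling without replacement \cite{Hoe}, a given character fails with probability at most $2\exp(-\delta^2\eta|G|/2)$. The complement of $H_v$ is at least as large as $H_v$, so it has the same property.

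Let $y,z$ be independent and uniform in $G$. Fourier expansion shows that for real functions $f,g$ on $G$, and for both $H=H_v$ and $H=G\setminus H_v$,
\begin{equation}\label{eq:mix}
\big|\E[f(y)g(z)\mid y+z\in H]-\E f\,\E g\big|\le\delta(\Var f\cdot\Var g)^{1/2}.
\end{equation}

We use $G$ to label the descendants of generation $km$ of a cube in $\R^n$, and the descendants of generation $kn$ of a cube in $\R^m$. In this way $x_1\in I_0$ and $x_2\in J_0$ have expansions into independent uniform digits from $G$. Let $l(v)$ and $r(v)$ be the first and the last leaf below the vertex $v$ (for a leaf, $l(j)=r(j)=j$). We name the first $2N-1$ digits of $x_1$ as $y_v$, listing the vertices so that $l(v)$ is nondecreasing. We name the first $2N-1$ digits of $x_2$ as $z_v$, listing the vertices so that $r(v)$ is nonincreasing.

Declare $v$ open if $y_v+z_v\in H_v$. This realizes the percolation of Section \ref{sec:tree} on $R_0$. For a leaf $j$, the digits
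\begin{displaymath}
\{y_v:l(v)\le j\}\qquad\text{and}\qquad\{z_v:r(v)\ge j\}
\end{displaymath}
are initial segments of the two expansions. They therefore generate a partition $\mathcal P_j$ of $R_0$ into congruent dyadic rectangles. Both $y_v$ and $z_v$ are among these digits exactly when $v$ is on the path of $j$. Hence $O_j$ is the union of a family $\calR_j\subset\mathcal P_j$. We set
\begin{displaymath}
\calR=\calR_1\cup\cdots\cup\calR_N.
\end{displaymath}
As $j$ increases, the first sidelength in $\mathcal P_j$ strictly decreases and the second strictly increases.

\subsection{Reduction to fixed sets of leaves}
Let $\Sigma\subset\C$ be finite, and let $*$ be an extra symbol, called blank. A \emph{word} is an element of $(\Sigma\cup\{*\})^N$. Let $X$ be the set of words which are not entirely blank. Laws of random words will always be restricted to $X$, and $\|\cdot\|$ denotes the total variation norm.

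For a fixed word $u$, let $\mu_u$ be the law of the random word obtained by blanking every letter $u_j$ for which $O_j$ does not occur.

\begin{lem}\label{lem:hide}
Let $w=(w_j)$ be a word-valued function on $R_0$ such that $w_j$ is constant on the rectangles of $\mathcal P_j$ and blank outside $O_j$. Let $\mu$ be its law. There is a convex combination $\mu'$ of the measures $\mu_u$ such that
\begin{displaymath}
\|\mu-\mu'\|\le\big((1+2\delta\,\#X)^{2N}-1\big)\|\mu\|.
\end{displaymath}
\end{lem}

It is essential that the error is relative to $\|\mu\|$, which can be arbitrarily small.

\begin{proof}
For a set $V$ of vertices we define a law $\mu^V$ by the following experiment. Draw the pairs $(y_v,z_v)$ independently. They are uniform for $v\notin V$, and are conditioned on $y_v+z_v\in H_v$ for $v\in V$. Compute the word $w$ from these digits. Then, for each $v\in V$, toss a new independent coin $\chi_v'$ with the law of $\chi_v$. If $\chi_v'=0$, blank all the letters below $v$.

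We have $\mu^\emptyset=\mu$. If $V$ contains all vertices, then $\mu^V$ is a convex combination of the $\mu_u$, since the computed word is independent of the new coins. It therefore suffices to show that
\begin{equation}\label{eq:step}
\|\mu^{V\cup\{v\}}-\mu^V\|\le2\delta\,\#X\,\|\mu^V\|,\qquad v\notin V.
\end{equation}

Freeze all variables other than $y_v$, $z_v$ and $\chi_v'$. The part $w^-$ of the final word with $j<l(v)$ is now a function of $z_v$ alone. The part $w^+$ with $j>r(v)$ is a function of $y_v$ alone.

The event $\{\chi_v=1\}$ in the experiment for $V$ and the event $\{\chi_v'=1\}$ in the experiment for $V\cup\{v\}$ have the same probability. They also give the same conditional law of the word. On the complementary events the letters below $v$ are blank in both experiments. The only difference is that $y_v+z_v$ is conditioned to lie outside $H_v$ in the first one, and in $H_v$ in the second.

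By \eqref{eq:mix}, the conditional probabilities of a value $(w^-,w^+)=(a,b)$ differ by at most
\begin{displaymath}
2\delta\big(\Var1_{\{w^-=a\}}\cdot\Var1_{\{w^+=b\}}\big)^{1/2}.
\end{displaymath}
Whether or not $a$ is entirely blank, the first variance is at most the probability that $w^-$ is not entirely blank. The same holds for $w^+$. So each variance is at most the probability, given the frozen variables, that the experiment for $V$ produces a word in $X$. Summing over the words in $X$ and integrating over the frozen variables gives \eqref{eq:step}.
\end{proof}

\begin{prop}\label{prop:family}
Let $\varphi$ be as in Lemma \ref{lem:tree}, $\varepsilon>0$ and $R_0\in\calD$. There is a finite family $\calR$ of dyadic subrectangles of $R_0$ with the following properties.
\begin{enumerate}
\item For $I\times J\in\calR$ each of $\ell(I)$ and $\ell(J)$ determines the other.
\item The numbers $|R|$ have Carleson constant $\Lambda\ge\varepsilon^{-2}$ on $\calR$.
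\item For every nonempty $\calS\subset\calR$ there is an exponentially distributed function $\zeta$ on $U=\sh\calS$ such that
\begin{displaymath}
\sum_{R\in\calS}|R|\,|\langle\varphi(\zeta)\rangle_R|^2\le3\varepsilon^2\Lambda|U|.
\end{displaymath}
\end{enumerate}
\end{prop}
\begin{proof}
We use the family constructed above, for which (1) holds. The parameters are chosen in the following order. First, $\eta$ is given by Lemma \ref{lem:tree}. Next, by \eqref{eq:ratio} we take $d$ so large that
\begin{equation}\label{eq:large}
\varepsilon^2\Lambda\ge\eta^{-1}+4
\end{equation}
regardless of $\delta$ and $G$. This gives (2). Then we let $\Sigma$ be the set of points of the lattice $(2N)^{-1}(\Z+i\Z)$ in the closed unit disc. The number $\delta$ is chosen below, depending only on these data, and $G$ is chosen last.

\emph{A functional on laws of words.} For $w\in X$ let $\Gamma(w)=\{j:w_j\ne*\}$ and $g(w)=\sum_{j\in\Gamma(w)}w_j$. For a positive measure $\mu$ on $X$ define
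\begin{displaymath}
\Psi(\mu)=\inf_\pi\Re\int\varphi(z)g(w)\,d\pi(z,w),
\end{displaymath}
where $\pi$ runs over the positive measures with marginals $\|\mu\|e^{-z}\,dz$ and $\mu$. The functional $\Psi$ is subadditive and positively homogeneous, and $|\Psi(\mu)|\le N\|\mu\|$.

If $\|\mu\|=\|\mu'\|$, we can turn an admissible $\pi$ for $\mu$ into one for $\mu'$ by changing the word on a part of mass $\|\mu-\mu'\|/2$. Thus $|\Psi(\mu)-\Psi(\mu')|\le N\|\mu-\mu'\|$ in this case. By homogeneity the same holds in general with $3N$ in place of $N$. It follows that
\begin{displaymath}
\Theta(\mu)=\Psi(\mu)-\frac12\int\Big(\sum_{j\in\Gamma(w)}(|w_j|^2+\varepsilon^2)+\eta^{-1}\Big)\,d\mu(w)
\end{displaymath}
is convex, and Lipschitz with a constant depending only on $N$, $\varepsilon$ and $\eta$.

For $u\in X$ apply Lemma \ref{lem:tree} with $\Gamma=\Gamma(u)$. The resulting $\zeta$ gives
\begin{align*}
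\Psi(\mu_u)&\le\Re\sum_{j\in\Gamma}u_j\PP(O_j)\E[\varphi(\zeta)\mid O_j]\\
&\le\frac12\sum_{j\in\Gamma}\PP(O_j)\big(|u_j|^2+|\E[\varphi(\zeta)\mid O_j]|^2\big),
\end{align*}
so that $\Theta(\mu_u)\le0$. For the blank word this is trivial. By convexity and Lemma \ref{lem:hide} we can now fix $\delta$ so small that
\begin{equation}\label{eq:Theta}
\Theta(\mu)\le\|\mu\|
\end{equation}
for every law $\mu$ of the kind considered in that lemma.

\emph{Proof of (3).} Give $\C^\calS$ the Hilbert norm $\|c\|^2=\sum|R||c_R|^2$. Let $\mathcal C$ be the set of vectors $(\langle\varphi(\zeta)\rangle_R)_{R\in\calS}$, where $\zeta$ is exponential on $U$. Such a vector depends linearly on the laws of $\zeta$ on the atoms of the finite partition of $U$ generated by $\calS$. These laws can be prescribed freely, subject to their mixture being exponential. Hence $\mathcal C$ is convex.

Let $c$ be the point of least norm in the closure of $\mathcal C$. Then $|c_R|\le1$, and
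\begin{equation}\label{eq:proj}
\|c\|^2\le\Re\int_U\varphi(\zeta)\sum_{R\in\calS}\overline{c_R}1_R\qquad\text{for all exponential }\zeta.
\end{equation}
Round $\overline{c_R}$ to a point $c_R'\in\Sigma$ with $|c_R'|\le|c_R|$ and $|c_R'-\overline{c_R}|\le1/N$. Define $w_j=c_R'$ on each $R\in\calS\cap\calR_j$, and $w_j=*$ elsewhere. The law $\mu$ of $w$ satisfies \eqref{eq:Theta}, and $\|\mu\|=|U|$.

On $U$ we have $|g(w)-\sum\overline{c_R}1_R|\le1$. Moreover, every $\pi$ in the definition of $\Psi(\mu)$ is the joint law of $(\zeta,w)$ for some $\zeta$ on $U$, because $w$ takes finitely many values. So \eqref{eq:proj} and \eqref{eq:Theta} give
\begin{displaymath}
\|c\|^2\le\Psi(\mu)+|U|\le\frac12\|c\|^2+\frac{\varepsilon^2}2\sum_{R\in\calS}|R|+\Big(\frac1{2\eta}+2\Big)|U|.
\end{displaymath}
By \eqref{eq:large} this implies that $\|c\|^2\le2\varepsilon^2\Lambda|U|$. Any point of $\mathcal C$ close enough to $c$ proves (3).
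\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
Let $B$ and $Z$ be as in Remark \ref{rem:coupling}, and write $\E[B\mid Z]=\varphi_0(Z)$. Then $\varphi_0(Z)\in L^p$ and $\E[\varphi_0(Z)Z]=0$. For $k\ge1$ choose a bounded continuous function $\varphi_k$ with
\begin{displaymath}
\|\varphi_k(Z)-\varphi_0(Z)\|_p\le1/k\qquad\text{and}\qquad\E[\varphi_k(Z)Z]=0.
\end{displaymath}
This is done by approximating and then subtracting a small constant. Let $M_k=\max(1,\|\varphi_k\|_\infty)$.

Choose pairwise disjoint cubes $I^k\in\calD_n$ and pairwise disjoint cubes $J^k\in\calD_m$. We apply Proposition \ref{prop:family} in $I^k\times J^k$, with the function $\varphi_k/M_k$ and with $\varepsilon=1/(kM_k)$. Let $\calR^k$ and $\Lambda_k$ be the resulting family and constant, and put $a_k=k^2/\Lambda_k\le1$.

Let $W_I'=\frac12I\times(\frac34\ell(I),\ell(I))\subset W_I$, where $\frac12I$ is the concentric cube of half the sidelength. Fix nonnegative $\psi^1\in C_c^\infty(\R^n)$ and $\psi^2\in C_c^\infty(\R^m)$ with integral one, and denote their $L^1$ normalized dilates by $\psi^i_{t_i}$. We define
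\begin{align*}
\gamma(x,t)&=\sum_ka_k^{1/2}\sum_{I\times J\in\calR^k}1_{W_I'}(x_1,t_1)1_{W_J'}(x_2,t_2),\\
s_t(x,y)&=\gamma(x,t)\psi^1_{t_1}(x_1-y_1)\psi^2_{t_2}(x_2-y_2).
\end{align*}
Since $0\le\gamma\le1$, Assumption \ref{ass:1} holds. The point $(x_2,t_2)$ determines $J$ and $k$, and hence $\ell(I)$. So for fixed $(x_2,t_2)$ the function $\gamma$ vanishes unless $t_1$ lies in a single dyadic range, and
\begin{displaymath}
\iint_{\widehat Q}\gamma(x,t)^2\frac{dx_1dt_1}{t_1}\le|Q|
\end{displaymath}
for every cube $Q\subset\R^n$. This and the symmetric fact give Assumption \ref{ass:2}. Thus $\theta$ is standard.

We have $\theta1=\gamma$. Hence $C_R=c_0a_k|R|$ for $R\in\calR^k$, with a dimensional constant $c_0>0$, and $C_R=0$ for all other $R$. The Carleson constant of these numbers on $\calR^k$ is $c_0k^2$. By \eqref{eq:T1} the estimate \eqref{eq:SFE} fails.

Now let $0<|\Omega|<\infty$. Put $\calS_k=\{R\in\calR^k:R\subset\Omega\}$ and $U_k=\sh\calS_k$. If $\calS_k$ is nonempty, let $\zeta_k$ be the function on $U_k$ given by Proposition \ref{prop:family}. Functions of $\zeta_k$ are extended by zero outside $U_k$. We have
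\begin{displaymath}
\|\Pi_{\calS_k}\varphi_k(\zeta_k)\|_2^2\le c_0a_k\cdot3k^{-2}\Lambda_k|U_k|=3c_0|U_k|,
\end{displaymath}
while \eqref{eq:emb} gives
\begin{displaymath}
\|\Pi_{\calS_k}(\varphi_0-\varphi_k)(\zeta_k)\|_p\lesssim k\cdot k^{-1}|U_k|^{1/p}.
\end{displaymath}
Since $p\le2$, it follows that $\|\Pi_{\calS_k}\varphi_0(\zeta_k)\|_p\lesssim|U_k|^{1/p}$ uniformly in $k$.

It remains to obtain the exact distribution. Let $\nu_z$ be the conditional law of $B$ given $Z=z$. On each atom $E$ of the partition of $U_k$ generated by $\calS_k$, let $b_\Omega$ be any function with distribution
\begin{displaymath}
\frac1{|E|}\int_E\nu_{\zeta_k(x)}\,dx.
\end{displaymath}
Then $b_\Omega$ has distribution $\nu$ on $U_k$, and $\langle b_\Omega\rangle_R=\langle\varphi_0(\zeta_k)\rangle_R$ for all $R\in\calS_k$. On $\Omega\setminus\bigcup_kU_k$, if this has positive measure, let $b_\Omega$ be any function with distribution $\nu$. The function $b_\Omega$ now has distribution $\nu$ on $\Omega$. As the sets $U_k$ are disjoint,
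\begin{displaymath}
\|\Pi_\Omega b_\Omega\|_p^p=\sum_k\|\Pi_{\calS_k}\varphi_0(\zeta_k)\|_p^p\lesssim|\Omega|.
\end{displaymath}
Finally, \eqref{eq:split} and Proposition \ref{prop:E} give $\|S_\Omega b_\Omega\|_p\lesssim|\Omega|^{1/p}$. This completes the proof. \qed

\begin{rem}
The failure is not caused by the use of dyadic tents. If $(x_1,t_1)\in W_I'$, then the cube $Q(x_1,t_1)=x_1+(-t_1,t_1)^n$ contains $I$. So the geometric tent
\begin{displaymath}
\{(x,t):Q(x_1,t_1)\times Q(x_2,t_2)\subset\Omega\}
\end{displaymath}
meets the set $\{\gamma\ne0\}$ only inside the dyadic tent. For $p=2$ the same functions $b_\Omega$ therefore satisfy the testing condition on the geometric tents of all open sets of finite measure.
\end{rem}

\appendix
\section{Testing over the whole space}\label{sec:global}
Here we show that the obstruction in Theorem \ref{thm:sharp} is due to the locality of the testing condition.

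\begin{thm}
Let $\theta$ be standard, $1<p\le2$ and $A\ge1$. Suppose that every admissible $\Omega$ supports a function $b_\Omega$ with
\begin{displaymath}
\int b_\Omega=|\Omega|\qquad\text{and}\qquad\|b_\Omega\|_p+\|Sb_\Omega\|_p\le A|\Omega|^{1/p}.
\end{displaymath}
Then \eqref{eq:SFE} holds.
\end{thm}
\begin{proof}
Let $\Lambda$, $\calS$ and $\Omega=\sh\calS$ be as in the proof of Theorem \ref{thm:main}, and put $g=H_\calS/\Lambda$. Then $\int g=|\Omega|$, and $\|g\|_2\lesssim|\Omega|^{1/2}$ by \eqref{eq:JN}. Hence $|\{1/2<g\le C\}|\gtrsim|\Omega|$ for an absolute constant $C$. By pigeonholing there is $\lambda\ge1/2$ such that
\begin{displaymath}
E=\{\lambda<g\le\lambda+1/(4A)\}
\end{displaymath}
satisfies $|E|\gtrsim|\Omega|/A$. The set $E$ is admissible, and
\begin{displaymath}
\Big|\int b_Eg\Big|\ge\lambda|E|-\frac{\|b_E\|_1}{4A}\ge\frac{|E|}4\gtrsim\frac{|\Omega|}A.
\end{displaymath}
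On the other hand, the Cauchy--Schwarz inequality gives
\begin{displaymath}
\Big|\int b_Eg\Big|\le\frac1\Lambda\sum_{R\in\calS}C_R|\langle b_E\rangle_R|\le\Lambda^{-1/2}\int\Pi b_E\cdot g^{1/2}\lesssim\Lambda^{-1/2}A|\Omega|.
\end{displaymath}
In the last step we used \eqref{eq:split}, Proposition \ref{prop:E} and \eqref{eq:JN} with $r=p'/2$. Thus $\Lambda\lesssim A^4$, and \eqref{eq:T1} finishes the proof.
\end{proof}

\end{document}
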